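# Minimax estimation of sparse vector functional autoregressions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo and Qiao estimate the transition operator of a $p$-variate functional autoregression with $s$ nonzero blocks per row at the rate
$$\mathcal M_1s^2\,(\log(pn)/n)^{(\beta-1-\alpha/2)/(2\alpha+2\beta+2)}.$$
Here $\alpha$ governs the eigenvalues, $\beta$ is the smoothness, and $\mathcal M_1$ measures temporal dependence. Under weaker assumptions we obtain the rate
$$s\left\{n^{-(\beta-1/2)/(\alpha+2\beta)}+(\log p/n)^{\beta/(\alpha+2\beta)}\right\},$$
which is free of $\mathcal M_1$, and we prove a matching lower bound. We also find the minimax rate when the eigenvalues obey a polynomial upper bound. The estimator is defined by convex programs. Under a stronger sample size condition it adapts to $\alpha$, $\beta$ and $s$.

## 1. Setting and results

### 1.1 The model

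Let $H=L^2(\mathcal U)$ for a compact interval $\mathcal U$. For operators, $\|\cdot\|$ is the operator norm and $\|\cdot\|_2$ the Hilbert–Schmidt norm. We write $(y\otimes x)f=\langle x,f\rangle y$.

We observe $X_1,\dots,X_{2n}$, $n\ge3$, from a centered stationary Gaussian process in $H^p$ satisfying
$$X_{tj}=\sum_{k=1}^pA_{jk}X_{t-1,k}+\varepsilon_{tj},$$
where $\varepsilon_t$ is independent of $\mathcal F_{t-1}=\sigma(X_u:u\le t-1)$. Let $\Sigma=(\Sigma_{jk})$ be the covariance of $X_t$. Let $(\lambda_{jl},\phi_{jl})_{l\ge1}$ be the eigenpairs of $\Sigma_{jj}$ in nonincreasing order. We use the norms
$$\|A\|_\infty=\max_j\sum_k\|A_{jk}\|_2,\qquad \|A\|_{\max}=\max_{j,k}\|A_{jk}\|_2 .$$

Fix $\alpha>1$, $\beta>\alpha/2+1$, $\omega\in[1,\alpha]$, $\mu\in(0,1]$, $c_0,R>0$, $C_1\ge1$ and an integer $K\ge2$. Unspecified constants, including those in $\lesssim$, depend only on these. Put
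$$L=\log(pn),\quad \gamma=\beta-\tfrac12,\quad \chi=\beta-1-\tfrac\alpha2,\quad D=\alpha+2\beta+1.$$
Throughout, $L\le n$, $1\le s\le p$ and $M\ge1$. The class $\mathcal P_\omega(s,M)$ consists of the processes that satisfy the following for all indices.

* **(A1)** $\operatorname{tr}\Sigma_{jj}\le1$, $\ \lambda_{jl}-\lambda_{j,Kl}\ge c_0l^{-\alpha}$, and $\lambda_{jl}\le C_1l^{-\omega}$.
* **(A2)** $\operatorname{Var}\sum_t\langle f_t,X_{tj}\rangle\le M\sum_t\langle f_t,\Sigma_{jj}f_t\rangle$ for every finite sequence $(f_t)$ in $H$.
* **(A3)** $\langle\theta,\Sigma\theta\rangle\ge\mu\langle\theta_j,\Sigma_{jj}\theta_j\rangle$ for every $\theta\in H^p$.
* **(A4)** Each row of $A$ has at most $s$ nonzero blocks, and $A_{jk}=\sum_{l,m}a_{jklm}\,\phi_{jl}\otimes\phi_{km}$ with $|a_{jklm}|\le R(l+m)^{-\beta-1/2}$.

The processes of Guo and Qiao [GQ] lie in $\mathcal P_1(s,2\mathcal M_1)$, where $\mathcal M_1$ is their functional stability measure. We use the numbering of their arXiv version.

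* Their Condition 1 gives the trace bound after a rescaling that leaves $A$ unchanged. The trace bound gives $\lambda_{jl}\le1/l$, so $\omega=1$ is no restriction.
* Their Condition 3 requires $\lambda_{jl}-\lambda_{j,l+1}\gtrsim l^{-\alpha-1}$. Summing gives the gap in (A1). Unlike Condition 3, (A1) allows repeated eigenvalues, and its gap holds for some $K$ whenever $\lambda_{jl}\asymp l^{-\alpha}$.
* Their Condition 2 gives (A2) by Parseval's identity. The factor 2 comes from splitting $\sum_tf_te^{it\vartheta}$ into real and imaginary parts.
* Their Condition 8 implies (A3). Their Condition 4, with bounded constants, is the coefficient bound in (A4).

### 1.2 Previous results

Theorem 5 and Propositions 2–4 of [GQ] bound the error of a group lasso on $k$ principal components by a multiple of $\mathcal M_1s^2\{k^{3\alpha/2+2}\sqrt{\log(pk)/n}+k^{-\chi}\}$. They assume that this quantity tends to zero. The best $k$ gives
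$$\|\hat A-A\|_\infty\lesssim \mathcal M_1s^2(L/n)^{\chi/(2\alpha+2\beta+2)}.\tag{1}$$
They leave adaptation to unknown smoothness as an open problem.

Fang, Guo and Qiao [FGQ] extend the underlying bounds, in the same form, to sub-Gaussian linear processes. Chang, Chen, Qiao and Yao [CCQY] treat curves observed with error, using a block Dantzig-type estimator and eigenfunction bounds of the same order as in [GQ].

Optimal rates are known for related problems:

* estimation with one functional predictor and independent data [HH, IK];
* prediction of a scalar response from many functional predictors after variable selection [GLH];
* prediction in a functional autoregression with $p=1$ [MR].

To my knowledge, (1) is the best bound available for the present model, and no lower bound involving $s$ and $p$ was known.

### 1.3 New results

Define
$$r_1=n^{-\beta/D},\qquad r_2=n^{-\gamma/(D-\omega)},\qquad r_3=(L/n)^{\beta/(\alpha+2\beta)},$$
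and put $r=\max(r_1,r_2,r_3)$ and $q=r^{-1/\gamma}$. Section 2 constructs an estimator $\hat A$ that depends only on the data, the bound $M$, and a number $d\ge1$.

**Theorem 1 (upper bound).** Let $2\beta(\omega-1)\ne\alpha+1$. There are $c\in(0,1]$ and $C>0$ with the following property. Suppose that
$$1\le d\le\min(\sqrt L,\,r^{-1/\beta}),\qquad \frac{s^2q^{\alpha+1}}{d}\sqrt{\frac{ML}{n}}\le c.\tag{2}$$
Then for every process in $\mathcal P_\omega(s,M)$, with probability at least $1-2/(pn)$,
$$\|\hat A-A\|_\infty\le Csr,\qquad \|\check A-A\|_{\max}\le Cr.$$
Here $\check A$ is the truncation of $\hat A$ in (17), which also uses $\alpha,\beta,\omega$.

In particular, if every nonzero block has $\|A_{jk}\|_2>2Cr$, thresholding $\|\check A_{jk}\|_2$ at $Cr$ recovers the Granger network exactly.

**Theorem 2 (lower bound).** Let $c_\alpha=(1+\sum_ll^{-\alpha})^{-1}$, $c_0\le c_\alpha/2$ and $M\ge2$. There are $c',n_0>0$ such that, for $n\ge n_0$ and $sr\le1$,
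$$\inf_{\bar A}\sup_{\mathcal P_\omega(s,M)}\mathbb P(\|\bar A-A\|_\infty\ge c'sr)\ge\tfrac12,\qquad
\inf_{\bar A}\sup_{\mathcal P_\omega(s,M)}\mathbb P(\|\bar A-A\|_{\max}\ge c'r)\ge\tfrac12 .$$
The infima are over all estimators. The processes used in the proof also satisfy Conditions 1–4 and 8 of [GQ].

Comparing exponents gives
$$r\le(L/n)^{\gamma/(\alpha+2\beta)}\le(L/n)^{1/4}.\tag{3}$$
Since $d\le q$, condition (2) forces $s\le(n/L)^{1/4}$, and hence $sr\le1$. So the two theorems match throughout the range (2).

**Corollary 3 (the setting of [GQ]).** Let $\omega=1$ and $d=\min(\sqrt L,r^{-1/\beta})$. If
$$\sqrt M\,s^2(L/n)^{\chi/(\alpha+2\beta)}\le c,\tag{4}$$
then with probability at least $1-2/(pn)$,
$$\|\hat A-A\|_\infty\lesssim s\left\{n^{-\frac{\beta-1/2}{\alpha+2\beta}}+\Big(\frac{\log p}{n}\Big)^{\frac{\beta}{\alpha+2\beta}}\right\}.\tag{5}$$
This rate is optimal in the sense of Theorem 2.

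*Proof.* Here $r_2\ge r_1\gtrsim(\log n/n)^{\beta/(\alpha+2\beta)}$, so the right side of (5) has order $sr$. It remains to check (2).

If $d=\sqrt L$, then $q\le n^{1/(\alpha+2\beta)}$ gives $q^{\alpha+1}d^{-1}\sqrt{L/n}\le n^{-\chi/(\alpha+2\beta)}$.

If $d=r^{-1/\beta}$, then $q^{\alpha+1}/d=d^{\alpha+(\alpha+1)/(2\gamma)}\le d^{\alpha+1}\le(n/L)^{(\alpha+1)/(\alpha+2\beta)}$.

In both cases (4) implies (2). ∎

Condition (4) eventually holds whenever the right side of (1) tends to zero. Thus Corollary 3 covers the whole range of [GQ, Theorem 5]. For example, with $\alpha=2$ and $\beta=3$ it replaces
$$\mathcal M_1s^2(L/n)^{1/12}\qquad\text{by}\qquad s\{n^{-5/16}+(\log p/n)^{3/8}\}.$$

**Adaptation.** With $d=1$, the estimator $\hat A$ does not use $\alpha,\beta,\omega$ or $s$. For $\omega=1$, condition (2) then holds if $s^2\sqrt{ML}\,n^{-\chi/(\alpha+2\beta)}\le c$. This still covers the range of [GQ] when $\log p=n^{o(1)}$.

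**Scope.** Like [GQ, Theorem 5], these results concern Gaussian processes of lag one. We do not claim that (2) is necessary.

## 2. The estimator

Let $C_0\ge1$ be the universal constant fixed in Section 3.2. Set
$$\hat\Sigma=\frac1n\sum_{t=1}^nX_t\otimes X_t,\qquad \tilde\Sigma=\frac1n\sum_{t=n}^{2n-1}X_t\otimes X_t,\qquad \delta=C_0\sqrt{\frac{ML}n},\qquad\kappa=\frac\delta d,$$
$$W_k=(I+d\hat\Sigma_{kk})^{1/2},\qquad w_m=\max(1,\sqrt{d/m}).$$
The weights serve only to widen the range (2).

**Step 1: blocks.** Let $(\hat\lambda_{kl},\hat\phi_{kl})$ be the ordered eigenpairs of $\hat\Sigma_{kk}$, completed to a basis. Let $J$ be the least integer with $2^J>n/L$, and let $\mathcal D=\{1,2,4,\dots,2^J\}$. For $m\in\mathcal D$ with $m<2^J$, let $\Pi_{km}$ project onto $\operatorname{span}\{\hat\phi_{kl}:m\le l<2m\}$. Let $\Pi_{k,2^J}$ project onto the remaining directions.

**Step 2: an approximate inverse.** For each $k$ and each $m\in\mathcal D$ with $m<2^J$, let $e=e^{km}:\mathbb R^m\to H^p$ send the standard basis to $\hat\phi_{km},\dots,\hat\phi_{k,2m-1}$, placed in coordinate $k$. For $\Theta=(\Theta_l)_{l\le p}:\mathbb R^m\to H^p$, put $|\Theta|_W=\sum_l\|W_l\Theta_l\|_2$. We use the same notation for vectors in $H^p$. Let $\Theta^{km}$ minimize
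$$\tfrac12\operatorname{tr}(\Theta^*\hat\Sigma\Theta)+\tfrac\kappa2|\Theta|_W^2-\operatorname{tr}(e^*\Theta),$$
and put $v_{km}=\|e^*\Theta^{km}\|$. All choices in Steps 1 and 2 are made measurably from $X_1,\dots,X_n$.

**Step 3: a multiscale Dantzig selector.** For a candidate $j$-th row $B=(B_1,\dots,B_p):H^p\to H$, define
$$\Psi_j(B)=\frac1n\sum_{t=n}^{2n-1}(X_{t+1,j}-BX_t)\otimes X_t,\qquad
\Omega_j(B)=\sum_k\sum_{h,m\in\mathcal D}w_m\|\Pi_{jh}B_k\Pi_{km}\|_2 .$$
The row $\hat A_j$ minimizes $\Omega_j(B)$ subject to
$$\|\Pi_{jh}\Psi_j(B)\Theta^{km}\|_2\le\tau_{jkhm}:=2\sqrt{\frac{(\hat\lambda_{jh}+\delta)\,v_{km}\,(hm+3L)}{n}}\tag{6}$$
for all $k$ and all $h,m\in\mathcal D\setminus\{2^J\}$. If (6) is infeasible, put $\hat A_j=0$.

In both programs, the $k$-th copy of $H$ can be replaced by the span of the curves $X_{tk}$ and the $\hat\phi_{kl}$ with $l<2^J$. Indeed, the projection onto this span commutes with $W_k$ and with every $\Pi_{km}$. So both are second-order cone programs of size polynomial in $n$ and $p$.

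The construction draws on the Dantzig selector [CT] and the approximate inverses of [JM]. Learning the inverse from earlier data, so that the noise remains a martingale, is an idea from [DJM].

## 3. Proof of Theorem 1

### 3.1 Elementary bounds

Put $\bar q=q^{1+1/(2\alpha\beta)}$. From (3), $r\ge r_3$ and $\gamma>1$ we get $(n/L)^{1/(\alpha+2\beta)}\le q\le\sqrt{n/L}$. Hence $1\le q\le\bar q<2^J$ and $J\lesssim1+\log q$.

Since $d\le r^{-1/\beta}=q^{1-1/(2\beta)}$, condition (2) gives $s^2\delta\bar q^\alpha\le s^2\kappa q^{\alpha+1}\le C_0c$. For small $c$ we therefore have
$$s^2\delta\bar q^{\alpha}\le1,\qquad \delta\le\tfrac14c_0(2\bar q)^{-\alpha}.\tag{7}$$
In particular $\delta\le1$ and $ML\le n$.

Next define $r'=\bar q^{-\gamma}+(\sqrt d+\bar q^{(\alpha-1)/2})\sqrt{L/n}$. We have $\sqrt{L/n}\le r^{1+\alpha/(2\beta)}=rq^{-\alpha/2+\alpha/(4\beta)}$. So the three terms of $r'$ are at most
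$$rq^{-\gamma/(2\alpha\beta)},\qquad r^{1+(\alpha-1)/(2\beta)},\qquad rq^{-1/2+(\alpha+1)/(4\beta)}.$$
Each is $r$ times a fixed negative power of $q$. Hence
$$(J+1)^2r'\lesssim r.\tag{8}$$

Let $P_{ku}$ project onto $\operatorname{span}\{\phi_{kl}:l\le u\}$, and let $Q_{ku}=I-P_{ku}$. In particular $Q_{k,1/2}=I$. Summing squared coefficients in (A4) gives, for $h,u\ge1/2$,
$$\|A_{jk}Q_{ku}\|_2+\|Q_{ju}A_{jk}\|_2\lesssim u^{-\gamma},\qquad \|P_{jh}A_{jk}Q_{ku}\|_2\lesssim h^{1/2}u^{-\beta}.\tag{9}$$

### 3.2 Concentration

Call a stationary sequence $U$ with covariance $S_U$ *$M_U$-stable* if it satisfies the inequality in (A2) with constant $M_U$. Bounded linear maps preserve this property, and i.i.d. sequences are 1-stable.

**Lemma 4.** Let $U,V$ be centered, jointly stationary and jointly Gaussian, with stability constants $M_U,M_V\le M$. Let $1\le x\le3n/M$ and
$$F=\Big\|\frac1n\sum_{t=1}^nU_t\otimes V_t-\mathbb E\,U_1\otimes V_1\Big\|_2 .$$
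Each of the following holds with probability at least $1-e^{-x}$, with $C$ universal.

(a) $F\le C\sqrt{\operatorname{tr}S_U\operatorname{tr}S_V\,\min(M_U,M_V)\,x/n}$.

(b) If $S_U$ and $S_V$ have norm at most 1 and trace at most $\sqrt x$, then $F\le C\sqrt{Mx/n}$.

*Proof.* (a) Fix one basis coordinate of $U$ and one of $V$. They give Gaussian vectors $u,v\in\mathbb R^n$ with covariance matrices $G_u,G_v$ and entry variances $\sigma_u^2,\sigma_v^2$. Stability gives $\|G_u\|\le M_U\sigma_u^2$ and $\|G_v\|\le M_V\sigma_v^2$.

Put $M_*=\min(M_U,M_V)$. Write $u=B_1g$ and $v=B_2g$ with $g$ standard Gaussian. Then $u^\top v=g^\top Bg$ for $B=B_1^\top B_2$, and
$$\|B\|_2^2=\operatorname{tr}(G_uG_v)\le nM_*\sigma_u^2\sigma_v^2,\qquad \|B\|\le\sqrt{M_*M}\,\sigma_u\sigma_v .$$
The Hanson–Wright inequality [RV] gives $\|g^\top Bg-\operatorname{tr}B\|_{L^b}\le C(\sqrt b\|B\|_2+b\|B\|)$ for $b\ge2$. Sum over the coordinates, using Minkowski's inequality in $L^{b/2}$. For $2\le b\le6n/M$ this yields
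$$\|F\|_{L^b}\le C\sqrt{\operatorname{tr}S_U\operatorname{tr}S_V\,M_*b/n}.$$
Take $b=2x$ and apply Markov's inequality.

(b) Let $Y_t=(U_t,V_t)$, with covariance $S$ and sample covariance $\hat S$. Put $G=\|\hat S-S\|_2\ge F$. The bound above with $b=2$, applied to the four blocks, gives $\mathbb EG\le C\sqrt{Mx/n}$. Also $\|S\|\le2$, and the covariance of $(Y_1,\dots,Y_n)$ has norm at most $2M$.

The derivative of $\hat S$ with respect to $(Y_t)_{t\le n}$ in a unit direction has Hilbert–Schmidt norm at most $2\sqrt{\|\hat S\|/n}\le2\sqrt{(2+G)/n}$. Hence $\sqrt{2+G}$ is $n^{-1/2}$-Lipschitz. By Gaussian concentration, with probability at least $1-e^{-x}$,
$$\sqrt{2+G}\le\sqrt{2+\mathbb EG}+2\sqrt{Mx/n}.$$
Square this and use $Mx/n\le3$. ∎

We now define the event on which the rest of the proof takes place. Let $\hat\Sigma^-=n^{-1}\sum_{t=0}^{n-1}X_t\otimes X_t$ and $\bar W_k=(I+d\Sigma_{kk})^{1/2}$. The covariance of $\sqrt d\,\bar W_k^{-1}X_{tk}$ has norm at most 1 and trace at most $d\le\sqrt L$. Apply Lemma 4(b) with $x=3L$, and choose $C_0$ large enough. Outside an event of probability $3p^2e^{-3L}$,
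$$\|\bar W_k^{-1}(S_{kl}-\Sigma_{kl})\bar W_l^{-1}\|\le\kappa/4\qquad\text{for all }k,l\text{ and }S\in\{\hat\Sigma,\tilde\Sigma,\hat\Sigma^-\}.$$
This implies $\frac12\bar W_k^2\preceq W_k^2\preceq2\bar W_k^2$. It follows that
$$\|S_{kl}-\Sigma_{kl}\|\le\delta,\qquad\|W_k^{-1}(S_{kl}-\Sigma_{kl})W_l^{-1}\|\le\kappa/2,\qquad\|\Pi_{km}W_k\|\le2w_m.\tag{10}$$
The last bound uses $1+d\hat\lambda_{km}\le2(1+d\lambda_{km})\le2(1+d/m)$.

Let $E_k=\hat\Sigma_{kk}-\Sigma_{kk}$. The autoregression gives
$$E_k=\sum_{l,l'}A_{kl}(\hat\Sigma^-_{ll'}-\Sigma_{ll'})A_{kl'}^*+N_k,$$
where $N_k$ is the centered average of $X_{tk}\otimes\varepsilon_{tk}+\varepsilon_{tk}\otimes X_{tk}-\varepsilon_{tk}\otimes\varepsilon_{tk}$ over $1\le t\le n$.

The sequence $(\varepsilon_{tk})_t$ is i.i.d., with covariance at most $\Sigma_{kk}$. So Lemma 4(a) gives $\max_k\|N_k\|\lesssim\sqrt{L/n}$ outside an event of probability $2pe^{-3L}$. By (9) and (10),
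$$\|E_kQ_{ku}\|=\|Q_{ku}E_k\|\lesssim s^2\delta u^{-\gamma}+\sqrt{L/n}\qquad(u\ge1).\tag{11}$$
This bound is what keeps $M$ out of the final rate.

Let $\mathcal E$ be the event on which (10) and (11) hold. Then $\mathbb P(\mathcal E^c)\le5p^2e^{-3L}\le1/(pn)$. On $\mathcal E$, Weyl's inequality gives $|\hat\lambda_{kl}-\lambda_{kl}|\le\delta$.

### 3.3 The approximate inverse

**Lemma 5.** Write $\Theta=\Theta^{km}$, $e=e^{km}$ and $v=v_{km}$. Then $v>0$, and on $\mathcal E$,
$$\Theta^*\tilde\Sigma\Theta\preceq vI,\qquad\max_l\|W_l^{-1}(e-\tilde\Sigma\Theta)_l\|_2\le2\sqrt{\kappa mv}.$$
If $m\le q$, then also $v\lesssim m^\alpha$ on $\mathcal E$.

*Proof.* The objective is negative at small positive multiples of $e$, so $\Theta\ne0$. The optimality condition is
$$(e-\hat\Sigma\Theta)_l=\kappa|\Theta|_W\,W_lZ_l,\qquad\|Z_l\|_2\le1,$$
with $Z_l=W_l\Theta_l/\|W_l\Theta_l\|_2$ when $\Theta_l\ne0$. Therefore
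$$\Theta^*e=\Theta^*\hat\Sigma\Theta+\kappa|\Theta|_W\sum_{l:\Theta_l\ne0}\frac{\Theta_l^*W_l^2\Theta_l}{\|W_l\Theta_l\|_2}.\tag{12}$$
This matrix is symmetric and nonnegative, with norm $v$. Taking traces gives $0<\kappa|\Theta|_W^2\le mv$. The optimality condition and (10) now give
$$\|W_l^{-1}(e-\tilde\Sigma\Theta)_l\|_2\le2\kappa|\Theta|_W\le2\sqrt{\kappa mv}.$$

For a unit vector $x\in\mathbb R^m$, put $\theta=\Theta x$ and $y=\langle ex,\theta\rangle\in[0,v]$. By (12) and Cauchy–Schwarz,
$$y\ge\langle\theta,\hat\Sigma\theta\rangle+\kappa|\theta|_W^2 .$$
By (10), the right side is at least $\langle\theta,\tilde\Sigma\theta\rangle$. This proves $\Theta^*\tilde\Sigma\Theta\preceq vI$.

Using (10), then (A3), then (10) again, we also have
$$y\ge\langle\theta,\Sigma\theta\rangle+\tfrac\kappa2|\theta|_W^2\ge\mu\langle\theta_k,\hat\Sigma_{kk}\theta_k\rangle\ge\mu\hat\lambda_{k,2m}\|\Pi_{km}\theta_k\|^2\ge\mu\hat\lambda_{k,2m}\,y^2 .$$
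For $m\le q$, (A1) and (7) give $\hat\lambda_{k,2m}\ge\frac34c_0(2m)^{-\alpha}$. Maximizing over $x$ gives $v\lesssim m^\alpha$. ∎

**Lemma 6.** The probability that $\mathcal E$ holds and some true row $A_j$ violates (6) is at most $1/(pn)$.

*Proof.* We use the method of mixtures (see [PKL]). Fix $j,k,h,m$, and condition on $\mathcal F_n$. We may assume $\|E_j\|\le\delta$, because this event is $\mathcal F_n$-measurable and contains $\mathcal E$.

Put $\nu=\hat\lambda_{jh}+\delta$, $v=v_{km}$ and $z_t=(\Theta^{km})^*X_t$. For $t\ge n$, regard $\xi_{t+1}=\Pi_{jh}\varepsilon_{t+1,j}$ as a vector in $\mathbb R^h$. Given $\mathcal F_t$, it is centered Gaussian with covariance at most $\Pi_{jh}\Sigma_{jj}\Pi_{jh}\preceq\nu I$. Let
$$Y=(n\nu v)^{-1/2}\sum_{t=n}^{2n-1}\xi_{t+1}z_t^\top .$$
For every $T\in\mathbb R^{h\times m}$, successive conditioning gives
$$\mathbb E\exp\Big(\langle T,Y\rangle-\frac1{2nv}\sum_t|Tz_t|^2\Big)\le1 .$$
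On $\mathcal E$, Lemma 5 gives $\sum_tz_tz_t^\top\preceq nvI$. Hence $\mathbb E[1_{\mathcal E}e^{\langle T,Y\rangle}]\le e^{\|T\|_2^2/2}$.

Integrate over $T$ with independent $N(0,\frac12)$ entries to get $\mathbb E[1_{\mathcal E}e^{\|Y\|_2^2/4}]\le2^{hm/2}$. The constraint fails at $A_j$ exactly when $\|Y\|_2^2>4(hm+3L)$. This happens together with $\mathcal E$ with probability at most $e^{-3L}$. There are $p^2J^2\le(pn)^2$ constraints. ∎

### 3.4 Smoothness in the estimated bases

Put $\sigma(h,m)=\sqrt{hm}\,(h\vee m)^{-\beta-1/2}$. This is the size that (A4) allows for a dyadic block in the true bases. The next lemma transfers it to the estimated bases. The proof uses the Davis–Kahan argument on spectral subspaces and never estimates an individual eigenfunction.

**Lemma 7.** On $\mathcal E$, for all $j,k$ and all $h,m\in\mathcal D$,
$$\|\Pi_{jh}A_{jk}\Pi_{km}\|_2\lesssim\sigma(h,m)+r'/w_{h\wedge m}.$$

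*Proof.* The coefficient bound in (A4) is invariant under taking adjoints, and (10)–(11) hold for every coordinate. So we may assume $h\le m$. We may also assume $m\ge K$, since otherwise $\sigma(h,m)\gtrsim1\gtrsim\|A_{jk}\|_2$.

*Step 1.* We show that
$$\|\Pi_{jh}A_{jk}Q_{ku}\|_2\lesssim(h\wedge u)^{1/2}u^{-\beta}\qquad(\tfrac12\le u\le\bar q).\tag{13}$$
If $2h>u$, this follows from (9). Otherwise $2h\le\bar q<2^J$. The operator $Y=\Pi_{jh}Q_{j,2Kh}$ satisfies
$$\hat\Sigma_{jj}Y=Y\Sigma_{jj}Q_{j,2Kh}+\Pi_{jh}E_jQ_{j,2Kh}.$$
Hence $(\lambda_{j,2h}-\delta)\|Y\|\le\lambda_{j,2Kh}\|Y\|+\delta$. By (A1) and (7), $\|Y\|\lesssim\delta h^\alpha$.

Insert $I=P_{j,2Kh}+Q_{j,2Kh}$ to the left of $A_{jk}$ and use (9). The left side of (13) is then at most a constant times $h^{1/2}u^{-\beta}+\delta h^\alpha u^{1/2-\beta}$. This suffices, because $\delta h^{\alpha-1/2}u^{1/2}\le\delta u^\alpha\le1$.

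*Step 2.* Let $u$ be the largest power of two not exceeding $\min(m/K,\bar q)$, and write $\Pi=\Pi_{km}$. For $1\le i\le u$, the operator $Y=P_{ki}\Pi$ satisfies
$$\Sigma_{kk}Y=Y\hat\Sigma_{kk}\Pi-P_{ki}E_k\Pi .$$
Since $\|\hat\Sigma_{kk}\Pi\|=\hat\lambda_{km}\le\lambda_{k,Ki}+\delta$, (A1) and (7) give
$$\|P_{ki}\Pi\|\le\frac4{3c_0}i^\alpha\|E_k\Pi\|.$$
Taking $i=u$, we find
$$\|E_k\Pi\|\le\delta\|P_{ku}\Pi\|+\|E_kQ_{ku}\|\le\tfrac13\|E_k\Pi\|+\|E_kQ_{ku}\|.$$
Therefore $\|P_{ki}\Pi\|\lesssim i^\alpha\|E_kQ_{ku}\|$ for all $1\le i\le u$.

*Step 3.* With $i$ running over $1,2,4,\dots,u$, we have $I=Q_{ku}+\sum_iQ_{k,i/2}P_{ki}$. Insert this to the right of $A_{jk}$, and use (13), Step 2 and (11):
$$\|\Pi_{jh}A_{jk}\Pi\|_2\lesssim(h\wedge u)^{1/2}u^{-\beta}+\big(s^2\delta u^{-\gamma}+\sqrt{L/n}\big)\sum_i(h\wedge i)^{1/2}i^{\alpha-\beta}.$$
The sum is $\lesssim(h\wedge u)^{1/2}u^{\alpha-1/2}$, and $s^2\delta u^\alpha\le1$. So the contribution of $s^2\delta u^{-\gamma}$ is absorbed by the first term.

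Note that $w_h(h\wedge i)^{1/2}\le(d\vee i)^{1/2}$ for every $i$. If $m/K\le\bar q$, then $u\asymp m$ and the first term is $\lesssim\sigma(h,m)$. Otherwise $u\asymp\bar q\ge d$, and the first term is $\lesssim\bar q^{-\gamma}/w_h$.

Finally, $\alpha-\beta=\alpha/2-1-\chi$. Treating $\alpha\ge2$ and $\alpha<2$ separately, we get for $1\le i\le\bar q$
$$(d\vee i)^{1/2}i^{\alpha-\beta}\le(\sqrt d+\bar q^{(\alpha-1)/2})\,i^{-\chi}.$$
This is summable over dyadic $i$. So the contribution of $\sqrt{L/n}$ is $\lesssim r'/w_h$. ∎

### 3.5 Summing over blocks

Define the noise level $\rho=\rho_1+\rho_2$ by
$$\rho_1(h,m)=h^{(1-\omega)/2}m^{(\alpha+1)/2}n^{-1/2},\qquad\rho_2(h,m)=h^{-\omega/2}m^{\alpha/2}\sqrt{L/n}.$$
Let
$$\mathcal O=\{(h,m)\in\mathcal D^2:\ h\vee m\le q,\ \rho(h,m)\le\sigma(h,m)\}.$$

**Lemma 8.** $\ \sum_{\mathcal O}w_m\rho(h,m)+\sum_{\mathcal D^2\setminus\mathcal O}w_m\sigma(h,m)\lesssim r$.

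*Proof.* We have $w_m\le1+\sqrt{d/m}\,1_{\{m<d\}}$ and $d\le q^{1-1/(2\beta)}$. Hence
$$\sum_{h\vee m>q}w_m\sigma\lesssim q^{-\gamma}+\sqrt d\,(1+\log d)\,q^{-\beta}\lesssim r.$$
It remains to bound $\sum_{\mathcal D^2}w_m\min(\sigma,\rho)$.

First omit the weights. For fixed $a,b>0$, a sum over dyadic $m$ satisfies
$$\sum_m\min(xm^{-a},ym^b)\lesssim x^{b/(a+b)}y^{a/(a+b)}.\tag{14}$$
Since $\sigma\le h^{1/2}m^{-\beta}$, this gives
$$\sum_m\min(\sigma,\rho_2)\lesssim h^{(\alpha/2-\omega\beta)/(\alpha+2\beta)}r_3 .$$
The exponent of $h$ is negative, so the sum over dyadic $h$ is $\lesssim r_3$.

Also $\sum_m\sigma(h,m)\lesssim h^{-\gamma}$. Together with (14) this gives
$$\sum_m\min(\sigma,\rho_1)\lesssim\min(h^{-\gamma},h^\zeta r_1),\qquad\zeta=\frac{(\alpha+1)/2-(\omega-1)\beta}{D}\ne0 .$$
If $\zeta<0$, the sum over $h$ is $\lesssim r_1$. If $\zeta>0$, then (14) bounds it by a multiple of $r_1^{\gamma/(\gamma+\zeta)}$. This equals $r_2$, because $D(\gamma+\zeta)=\beta(D-\omega)$.

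Since $\alpha>1$, the weights add at most
$$\sum_{h\in\mathcal D}\sum_{m<d}\sqrt{d/m}\,\rho(h,m)\lesssim d^{\alpha/2}\sqrt{L/n}+d^{(\alpha+1)/2}n^{-1/2}\log n .$$
By (2), $d^{\alpha+2\beta}\le n/L$, so the first term is at most $r_3$. Also $d^2\le L$, so $d^{D+1}\le n$. The second term is therefore at most $n^{-(\beta+1/2)/(D+1)}\log n\lesssim r_1$. ∎

### 3.6 Conclusion

Work on $\mathcal E$, with every true row feasible. By Lemma 6 this has probability at least $1-2/(pn)$. Fix $j$, and put
$$\Delta=\hat A_j-A_j,\qquad\Delta_{khm}=\|\Pi_{jh}\Delta_k\Pi_{km}\|_2,\qquad b_h=\sum_{k,m}w_m\Delta_{khm}.$$
Thus $\sum_hb_h=\Omega_j(\Delta)$.

Let $(h,m)\in\mathcal O$, and write $e=e^{km}$ and $\Theta=\Theta^{km}$. Then
$$\Pi_{jh}\Delta e=\Pi_{jh}\Delta\tilde\Sigma\Theta+\Pi_{jh}\Delta(e-\tilde\Sigma\Theta).$$
The left side has Hilbert–Schmidt norm $\Delta_{khm}$. We bound the two terms on the right.

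* Since $\Delta\tilde\Sigma=\Psi_j(A_j)-\Psi_j(\hat A_j)$, the first term has norm at most $2\tau_{jkhm}$. By (A1) and (7), $\hat\lambda_{jh}+\delta\lesssim h^{-\omega}$. With Lemma 5, this gives $\tau_{jkhm}\lesssim\rho(h,m)$.
* By (10), $\sum_l\|\Pi_{jh}\Delta_lW_l\|_2\le2b_h$. By Lemma 5, the second term therefore has norm $\lesssim\sqrt{\kappa m^{\alpha+1}}\,b_h$.

Multiply by $w_m$ and sum over $\mathcal O$. Lemma 8 and the bound $w_m\le\sqrt{q/m}$ give, for every $k$,
$$\sum_{\mathcal O}w_m\Delta_{khm}\lesssim r+\sqrt{\kappa q^{\alpha+1}}\;\Omega_j(\Delta).\tag{15}$$
Lemmas 7 and 8, together with (8) and $w_m\le w_{h\wedge m}$, give
$$\sum_{\mathcal D^2\setminus\mathcal O}w_m\|\Pi_{jh}A_{jk}\Pi_{km}\|_2\lesssim r.\tag{16}$$

Split $\Omega_j=\Omega'+\Omega''$, where $\Omega'$ collects the terms with $A_{jk}\ne0$ and $(h,m)\in\mathcal O$. Since $\Omega_j(\hat A_j)\le\Omega_j(A_j)$, the triangle inequality gives $\Omega''(\Delta)\le\Omega'(\Delta)+2\Omega''(A_j)$. By (15) and (16),
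$$\Omega_j(\Delta)\le2\Omega'(\Delta)+2\Omega''(A_j)\le Csr+Cs\sqrt{\kappa q^{\alpha+1}}\;\Omega_j(\Delta).$$
The last coefficient is at most $C\sqrt{C_0c}\le1/2$ for small $c$. Since $w_m\ge1$, we conclude that
$$\sum_k\|\Delta_k\|_2\le\Omega_j(\Delta)\lesssim sr.$$

Finally, define
$$\check A_{jk}=\sum_{(h,m)\in\mathcal O}\Pi_{jh}\hat A_{jk}\Pi_{km}.\tag{17}$$
The right side of (15) is now $\lesssim r$. Adding (16) gives $\|\check A_{jk}-A_{jk}\|_2\lesssim r$. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

We apply Fano's inequality to a packing of the kind used for sparse additive models in [RWY]. Condition (A4) refers to the eigenbases of $\Sigma$, which in general change with $A$. We therefore vary the innovation covariance so that $\Sigma$ stays fixed.

**Scales.** Choose integers $h\le m$ according to which term attains $r$.

| Case | $h$ | $m$ | upper bound on $nh^{1+\omega}m^{-\alpha-2\beta}$ |
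|---|---|---|---|
| $r=r_1$ | $1$ | $\lceil n^{1/D}\rceil$ | $hm$ |
| $r=r_2$ | $m$ | $\lceil n^{1/(D-\omega)}\rceil$ | $hm$ |
| $r=r_3$ | $1$ | $\lceil(n/L)^{1/(\alpha+2\beta)}\rceil$ | $L$ |

In every case $r\lesssim h^{1/2}m^{-\beta}\le r$.

**The covariance.** Let $(\phi_l)$ be the cosine basis of $H$, and put
$$\lambda_l=c_\alpha\big(l^{-\alpha}+h^{-\omega}1_{\{l\le h\}}\big).$$
Let $\Sigma$ be block diagonal, with every diagonal block equal to $\sum_l\lambda_l\,\phi_l\otimes\phi_l$. Then (A1) and (A3) hold. The covariance kernels are continuous and uniformly bounded, and $\lambda_l-\lambda_{l+1}\ge c_\alpha(2l)^{-\alpha-1}$. So Conditions 1, 3 and 8 of [GQ] hold too.

**The processes.** Let $a\le\min(\frac12,\,3^{-\beta-1/2}R)$ be a small positive constant. Consider operators $A$ whose only nonzero row is the first. That row has $s$ nonzero blocks, each of the form
$$a\,m^{-\beta-1/2}\sum_{l\le h}\ \sum_{m<l'\le2m}\pm\,\phi_l\otimes\phi_{l'} .$$
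Then (A4) holds, and $A^2=0$ because $h\le m$. The finite-rank operator $T=\Sigma^{-1/2}A\Sigma^{1/2}$ satisfies
$$\|T\|_2^2\le a^2s\,h^{1+\omega}m^{-\alpha-2\beta}\le a^2s\,hm^{-2\beta}\le a^2sr^2\le\tfrac14 .$$

Take $\varepsilon_t$ i.i.d. centered Gaussian with covariance
$$\Sigma-A\Sigma A^*=\Sigma^{1/2}(I-TT^*)\Sigma^{1/2}\succeq0.$$
Then $X_t=\varepsilon_t+A\varepsilon_{t-1}$ is a stationary solution of the model with covariance exactly $\Sigma$. Its autocovariance is $\Sigma^{1/2}T\Sigma^{1/2}$ at lag one and zero at larger lags. So (A2) and Condition 2 of [GQ] hold with constant $1+2\|T\|\le2$.

Let $\mathbb P_A$ be the law of the sample, and let $\mathbb P_0$ be the law of an i.i.d. $N(0,\Sigma)$ sample. The initial laws agree, and the transition laws differ in only $h$ coordinates. The chain rule and the formula for Gaussian relative entropy give
$$\mathrm{KL}(\mathbb P_A\|\mathbb P_0)=-\frac{2n-1}2\log\det(I-TT^*)\le2n\|T\|_2^2 .\tag{18}$$

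**The packing.** By the Gilbert–Varshamov bound there are at least $2^{hm/8}$ sign matrices of size $h\times m$ with pairwise Hamming distance at least $hm/8$. For $hm<8$, two opposite matrices suffice.

Choose $s$ disjoint groups of $\lfloor p/s\rfloor$ coordinates. A *letter* is a position within a group together with one of these sign matrices. The number of letters is
$$N\ge\lfloor p/s\rfloor\,2^{hm/8}.$$
A word of $s$ letters, one for each group, determines an operator $A$ as above.

In the third case of the table, $r_3\ge r_1$ gives $L\ge n^{1/D}$. Since $s\le1/r\le n$, we get $\log N\ge L-\log(2n^2)\ge L/2$ for large $n$. In all three cases, therefore, $N\to\infty$ uniformly as $n\to\infty$, and (18) and the table give
$$\mathrm{KL}(\mathbb P_A\|\mathbb P_0)\le24a^2s\log N .$$

At most $2^sN^{s/2}$ words differ from a given word in fewer than $s/2$ letters. For $N\ge16$, greedy selection thus gives at least $N^{s/4}$ words that pairwise differ in at least $s/2$ letters. Each differing letter contributes at least $ah^{1/2}m^{-\beta}/\sqrt2$ to the row sum. So distinct selected operators satisfy
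$$\|A-A'\|_\infty\gtrsim asr,\qquad\|A-A'\|_{\max}\gtrsim ar .$$

By Fano's inequality, every test among these operators has maximal error probability at least
$$1-\frac{24a^2s\log N+\log2}{(s/4)\log N}.$$
This is at least $1/2$ for small $a$ and large $n$. An estimator whose error is less than half the separation identifies the word. This proves both claims. ∎

## References

[CCQY] J. Chang, C. Chen, X. Qiao and Q. Yao. An autocovariance-based learning framework for high-dimensional functional time series. *J. Econometrics* (2024). arXiv:2008.12885.

[CT] E. Candès and T. Tao. The Dantzig selector: statistical estimation when $p$ is much larger than $n$. *Ann. Statist.* 35 (2007).

[DJM] Y. Deshpande, A. Javanmard and M. Mehrabi. Online debiasing for adaptively collected high-dimensional data with applications to time series analysis. arXiv:1911.01040.

[FGQ] Q. Fang, S. Guo and X. Qiao. Finite sample theory for high-dimensional functional/scalar time series with applications. *Electron. J. Stat.* (2022). arXiv:2004.07781.

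[GLH] X. Guo, Y. Li and T. Hsing. Variable selection and minimax prediction in high-dimensional functional linear model. arXiv:2310.14419.

[GQ] S. Guo and X. Qiao. On consistency and sparsity for high-dimensional functional time series with application to autoregressions. *Bernoulli* 29 (2023). arXiv:2003.11462.

[HH] P. Hall and J. L. Horowitz. Methodology and convergence rates for functional linear regression. *Ann. Statist.* 35 (2007).

[IK] M. Imaizumi and K. Kato. PCA-based estimation for functional linear regression with functional responses. *J. Multivariate Anal.* (2018). arXiv:1609.00286.

[JM] A. Javanmard and A. Montanari. Confidence intervals and hypothesis testing for high-dimensional regression. *J. Mach. Learn. Res.* 15 (2014).

[MR] A. Mas and A. Roche. Minimax prediction in the functional autoregressive model. arXiv:2607.04823 (2026).

[PKL] V. H. de la Peña, M. J. Klass and T. L. Lai. Self-normalized processes: exponential inequalities, moment bounds and iterated logarithm laws. *Ann. Probab.* 32 (2004).

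[RV] M. Rudelson and R. Vershynin. Hanson–Wright inequality and sub-gaussian concentration. *Electron. Commun. Probab.* 18 (2013).

[RWY] G. Raskutti, M. J. Wainwright and B. Yu. Minimax-optimal rates for sparse additive models over kernel classes via convex programming. *J. Mach. Learn. Res.* 13 (2012). arXiv:1008.3654.
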